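\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\rk}{rk}
\newcommand{\HH}{\mathcal H}

\title{Edges, pullbacks and Everitt's intersection bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Everitt's bound \cite{Everitt} for the ranks of intersections of finitely
generated subgroups of the free group of rank two is proved, in a slightly
sharper form, by counting the edges of a pullback that lie over one generator.
\end{abstract}

\section*{Introduction}

Intersections of subgroups of a free group can be read off from a pullback of
graphs, as Stallings explains in \cite{Stallings}. In this setting Everitt
\cite{Everitt} proved the strengthened Hanna Neumann inequality up to an
explicit error term, by comparing two arrangements of checkers on the vertices
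of the pullback. The inequality has since been proved with no error term
\cite{Friedman,Mineyev}, which gives a second route to his theorem.

We give a proof that needs neither the checkers nor any of the ideas behind
the full inequality. Over a bouquet of two loops $x_1,x_2$, a finite connected
graph has
$$
\text{rank}-1=\#\{x_1\text{-edges}\}+\#\{x_2\text{-edges}\}-\#\{\text{vertices}\}.
$$
Inside a covering there are no more $x_1$-edges than vertices, so the right
side is at most the number of $x_2$-edges. This number multiplies under
pullback, and the product turns out to be no larger than Everitt's bound.

Standard facts about graphs are collected in \S\ref{sec:prelim}, and
\S\ref{sec:finite} rewrites Everitt's parameters as edge counts. The proof is
in \S\ref{sec:pullbacks} (Theorem \ref{thm:graphs}). The version for groups
(Theorem \ref{thm:groups}) and a comparison with earlier work are in
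\S\ref{sec:groups}.

\section{Preliminaries on graphs and coverings}\label{sec:prelim}

Graphs are as in \cite{Stallings}: each edge $e$ has an inverse
$e^{-1}\neq e$, and the pair $\{e,e^{-1}\}$ is an \emph{arc}. A path is
\emph{reduced} if it has no subpath $ee^{-1}$. Cancelling such subpaths turns
any path into the unique reduced path homotopic to it with its ends fixed. A
closed path is \emph{cyclically reduced} if all its cyclic permutations are
reduced. Coverings preserve both properties. The \emph{rank} of a connected
graph is the rank of its free fundamental group; for a finite graph it is one
plus the number of arcs minus the number of vertices.

For a vertex $u$ of a connected graph $\Lambda$, the closed reduced paths at
$u$ together make up a connected subgraph $\widehat\Lambda_u$, called the
\emph{spine} in \cite{Everitt} and often the core. These paths represent the
elements of $\pi_1(\Lambda,u)$, so $\rk\widehat\Lambda_u=\rk\Lambda$. The
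following is well known.

\begin{lemma}\label{lem:spine}
The spine $\widehat\Lambda_u$
\emph{(i)} is finite if $\rk\Lambda<\infty$;
\emph{(ii)} contains every reduced path $\gamma$ whose two ends it contains; and
\emph{(iii)} contains every non-trivial cyclically reduced closed path $\gamma$.
\end{lemma}

\begin{proof}
(i) Take finitely many closed paths generating $\pi_1(\Lambda,u)$. Any closed
reduced path at $u$ comes from a product of these and their inverses by
cancellation, and so lies in their union.

(ii) Join $u$ to the start and end of $\gamma$ by paths $\alpha,\beta$ in the
spine. The reduced form $\sigma$ of $\alpha\gamma\beta^{-1}$ lies in the spine,
hence so does $\gamma$, the reduced form of $\alpha^{-1}\sigma\beta$.

(iii) Let $\alpha$ be a shortest path from $u$ to a vertex of $\gamma$, and
start $\gamma$ at that vertex. Then $\alpha\gamma\alpha^{-1}$ is reduced.
\end{proof}

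Given coverings $\Lambda_j\to\Delta$ $(j=1,2)$, the \emph{pullback}
$\Lambda_1\times_\Delta\Lambda_2$ consists of the pairs of vertices, and the
pairs of edges, with a common image in $\Delta$. Each of its components covers
both $\Lambda_j$ by projection.

Finally we recall how to make a connected $\Delta$ single vertexed. The preimage
of a spanning tree $T\subset\Delta$ in any covering $\Lambda$, connected or not,
is a disjoint union of copies of $T$. Collapsing each copy to a vertex gives a
covering $\Lambda'\to\Delta/T$, and preserves the components and their ranks.
A copy of $T$ in a pullback is the same thing as a pair of copies, one in each
factor, so
\begin{equation}\label{eq:collapse}
(\Lambda_1\times_\Delta\Lambda_2)'=\Lambda_1'\times_{\Delta/T}\Lambda_2'.
\end{equation}

\section{Coverings of finite rank}\label{sec:finite}

Let $\Delta$ have one vertex and edges $x_1^{\pm1},x_2^{\pm1}$, and let
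$\Lambda\to\Delta$ be a connected covering of finite rank with base vertex $u$.
An \emph{$x_i$-edge} is an edge mapping to $x_i$ (rather than to $x_i^{-1}$).
Exactly one $x_i$-edge starts at each vertex of $\Lambda$, and exactly one ends
there. Thus, if the spine $\widehat\Lambda_u$ has $\HH$ vertices and $m_i$
$x_i$-edges, then
\begin{equation}\label{eq:euler}
\rk\Lambda-1=m_1+m_2-\HH\qquad\text{and}\qquad m_1,m_2\leq\HH.
\end{equation}

Everitt's bound is stated in terms of $\HH$ and two further numbers $n_1,n_2$,
defined as follows. Adjoin to the spine all the other arcs incident with it,
giving the \emph{extended spine}. By Lemma \ref{lem:spine}(ii), applied to paths
of length one and two, each new arc has one end outside the spine, and these
\emph{boundary vertices} are all different. An \emph{$x_i$-pair} consists of two
boundary vertices joined by a path of $x_i$-edges in the extended spine, and
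$n_i$ is the number of $x_i$-pairs.

\begin{lemma}\label{lem:pairs}
$n_i=\HH-m_i$.
\end{lemma}

\begin{proof}
The vertices and $x_i$-edges of the spine form a disjoint union of directed
circuits and directed segments, where a segment may be a single vertex. A
circuit has as many vertices as edges, and a segment has one more, so there are
$\HH-m_i$ segments. The paths joining $x_i$-pairs are exactly these segments
prolonged by one $x_i$-edge at each end.
\end{proof}

If $\Delta$ is any connected graph of rank two, fix a spanning tree $T$ and
define $\HH,m_i,n_i$ using $\Lambda'\to\Delta/T$, based at the image of $u$. The
tree is arbitrary, but the same one is used for all coverings of
$\Delta$.\footnote{The numbers can depend on $T$, despite a remark at the end of
\cite[\S2]{Everitt}. If $\Delta$ has three edges $a,b,c$ from one vertex to
another, the covering for $\langle bc^{-1}\rangle$ has $\HH=2$ when $a$ is
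collapsed and $\HH=1$ when $c$ is. The theorems hold for every choice.}

\section{Pullbacks}\label{sec:pullbacks}

Let $\Delta$ be connected of rank two, and let $\Lambda_j\to\Delta$ $(j=1,2)$ be
connected, non simply connected coverings of finite rank, with base vertices
$u_j$. Write $\HH_j,m_{ji},n_{ji}$ for the numbers that \S\ref{sec:finite}
attaches to $\Lambda_j$. Everitt's theorem is the inequality between the outer
terms below.

\begin{theorem}\label{thm:graphs}
For $i=1,2$ and $k=3-i$,
$$
\sum_\Omega(\rk\Omega-1)\;\leq\; m_{1k}m_{2k}\;\leq\;
\prod_j(\rk\Lambda_j-1)+\HH_1\HH_2-(\HH_1-n_{1i})(\HH_2-n_{2i}),
$$
where $\Omega$ runs through the components of $\Lambda_1\times_\Delta\Lambda_2$
that are not simply connected.
\end{theorem}

\begin{proof}
By \eqref{eq:collapse} we may take $\Delta$ single vertexed. Let $S_j$ be the
spine of $\Lambda_j$ at $u_j$. In each $\Omega$ choose a vertex $w=(w_1,w_2)$ on
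a non-trivial cyclically reduced closed path. Projecting this path shows that
$w_j\in S_j$, by Lemma \ref{lem:spine}(iii). Every closed reduced path at $w$
then projects into $S_j$, by Lemma \ref{lem:spine}(ii). The spines
$\widehat\Omega_w$ are therefore disjoint subgraphs of the finite graph
$S_1\times_\Delta S_2$. By \eqref{eq:euler}, $\rk\Omega-1$ is at most the number
of $x_k$-edges in $\widehat\Omega_w$. There are $m_{1k}m_{2k}$ such edges in the
whole of $S_1\times_\Delta S_2$, which gives the first inequality.

For the second, \eqref{eq:euler} and Lemma \ref{lem:pairs} give
$\rk\Lambda_j-1=m_{jk}-n_{ji}$ and $m_{jk}\leq\HH_j$. Hence
\begin{align*}
m_{1k}m_{2k}-\prod_j(\rk\Lambda_j-1)
&=m_{1k}n_{2i}+m_{2k}n_{1i}-n_{1i}n_{2i}\\
&\leq\HH_1n_{2i}+\HH_2n_{1i}-n_{1i}n_{2i}\\
&=\HH_1\HH_2-(\HH_1-n_{1i})(\HH_2-n_{2i}).\qedhere
\end{align*}
\end{proof}

As $\HH_j-m_{jk}=n_{jk}$, the calculation also shows that Everitt's bound exceeds
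the edge count $m_{1k}m_{2k}$ by exactly $n_{11}n_{22}+n_{12}n_{21}$.

\section{Free groups and the Hanna Neumann inequality}\label{sec:groups}

A \emph{realization} of a free group $F$ is an isomorphism
$\varphi:F\to\pi_1(\Delta,v)$ with $\Delta$ a connected graph. It assigns to a
subgroup $A_j\subset F$ the connected pointed covering $\Lambda_j\to\Delta$
whose fundamental group has image $\varphi(A_j)$, so that
$\rk\Lambda_j=\rk A_j$. Put $A^g=g^{-1}Ag$.

\begin{theorem}\label{thm:groups}
Let $A_1,A_2$ be non-trivial finitely generated subgroups of a free group $F$ of
rank two, and let $\HH_j,m_{ji},n_{ji}$ be the numbers attached to their
coverings under any realization of $F$. Then for $i=1,2$ and $k=3-i$,
$$
\sum_g(\rk(A_1\cap A_2^g)-1)\;\leq\; m_{1k}m_{2k}\;\leq\;
\prod_j(\rk A_j-1)+\HH_1\HH_2-(\HH_1-n_{1i})(\HH_2-n_{2i}),
$$
where $g$ runs through representatives of those double cosets $A_2gA_1$ for
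which $A_1\cap A_2^g\neq1$.
\end{theorem}

\begin{proof}
Path lifting makes $F$ act on the right on the fiber over $v$ of any covering.
The orbits correspond to the components, and the stabilizers are isomorphic to
their fundamental groups. For $\Lambda_j$ the fiber is $A_j\backslash F$, so for
the pullback it is $A_1\backslash F\times A_2\backslash F$ with the diagonal
action. Every orbit contains a point $(A_1,A_2g)$, with stabilizer
$A_1\cap A_2^g$, and $g,g'$ give the same orbit exactly when $g'\in A_2gA_1$. The
sum is thus the one in Theorem \ref{thm:graphs}.
\end{proof}

We close by placing the argument among its predecessors. Howson \cite{Howson}
showed that $A_1\cap A_2$ has finite rank, and H.~Neumann \cite{HNeumann} that
$\rk(A_1\cap A_2)-1\leq2\prod_j(\rk A_j-1)$. W.~Neumann \cite{WNeumann} extended
her bound to the sum in Theorem \ref{thm:groups}, and the strengthened Hanna
Neumann conjecture, posed there, says that the factor $2$ can be dropped.

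Our method is closest to the Euler characteristic calculations in pullbacks of
core graphs found in \cite{Gersten,WNeumann,Stallings}, and the passage to
$S_1\times_\Delta S_2$ and the correspondence with double cosets belong to that
work. The rank formula is also standard, and appears in \cite[\S4]{Everitt} as
$\rk A_j=\HH_j-(n_{j1}+n_{j2})+1$. What we have added is the observation that
the number of edges over a single generator is already at most Everitt's bound.
This replaces his wedge sum decompositions, the extended spines in the pullback,
and the analysis of where the two kinds of checker fail to coincide.

The conjecture itself was proved by Friedman \cite{Friedman}, using sheaves on
graphs, and by Mineyev \cite{Mineyev}, using $\ell^2$-methods and orderings.
Dicks gave short versions of both proofs: one by skew group rings, in the
appendix to \cite{Friedman}, and one by an invariant ordering of the edges of
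the Cayley tree \cite{Dicks} (see also \cite{Mineyev2}). Since
$m_{jk}\geq\rk A_j-1\geq0$, their theorem implies both of the upper bounds above.
It is stronger than Everitt's theorem, and we neither use it nor reprove it.

The edge count does give the conjectured bound when $n_{1i}=n_{2i}=0$ for some
$i$, and it can then be exact. Take for instance the family at the end of
\cite{Everitt},
$$
A_1=A_2=\langle x_2^lx_1x_2^{-l}:0\leq l<p\rangle,\qquad p\geq1,
$$
whose spine is a segment of $p-1$ $x_2$-edges with an $x_1$-loop at each of its
$p$ vertices. For $i=1$ both bounds are $(p-1)^2$. The elements $g=x_2^l$ with
$|l|<p$ lie in different double cosets and give intersections of rank $p-|l|$.
They contribute $\sum_{|l|<p}(p-|l|-1)=(p-1)^2$ to the sum, so equality holds
throughout Theorem \ref{thm:groups}.

\end{document}
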